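\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Reduction with Advected Parameters and a Counterexample to the Generalized Argument Shift Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper disproves the generalized argument shift conjecture of Bolsinov and Zhang. We construct a Lie algebra of dimension $30$ which has no complete family of polynomials in involution for both the Lie-Poisson bracket and the bracket frozen at a regular element, whichever regular element is chosen. In fact, the Mishchenko-Fomenko shifts cannot be completed even for one of the two brackets: an involutive family that commutes with them contains at most $13$ independent polynomials, whereas completeness requires $16$. The Lie algebra is a semidirect product whose advected parameter is a $3\times3$ matrix. Reduction by stages at the singular values of this parameter yields a symplectic variety over the projective plane, and the obstruction is a divisor in this variety covered by rational curves. Complete families of rational functions are shown to exist.
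\end{abstract}

\paragraph{Keywords:} Lie-Poisson brackets, semidirect products, reduction by stages, argument shift method, bi-Hamiltonian systems.

\tableofcontents

\section{Introduction}

\paragraph{Commuting polynomials on Lie algebras.}
A family of polynomials in involution on the dual of a Lie algebra $\fg$ is called complete if it contains $\frac12(\dim\fg+\operatorname{ind}\fg)$ independent members, the number needed for Liouville integrability. Extending the work of \cite{Ma1976} on the rigid body, \cite{MiFo1978} obtained such families on semisimple Lie algebras by shifting the argument of the Casimir functions in a regular direction $a\in\fg^*$. For a general Lie algebra the shifts need not suffice: they are complete precisely when the singular elements of $\fg^*$ have codimension at least two (\cite{Bo1992}). Nevertheless, \cite{Sa2004} proved by a different method that a complete family of polynomials always exists, as Mishchenko and Fomenko had conjectured.

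\paragraph{The generalized argument shift conjecture.}
The shifts are also in involution for a second Poisson bracket, obtained by freezing the Lie-Poisson bracket at $a$. Sadetov's construction does not provide this property. \cite{BoZh2016} conjectured that it can always be combined with completeness:
\begin{quote}
\it For every finite dimensional Lie algebra $\fg$ and every regular $a\in\fg^*$, there is a complete family of polynomials in involution for both brackets.
\end{quote}
The problem also appears in the collections of \cite{BoIzTs2017} and \cite{BoMaMiTa2018}.

The earlier results known to us are all affirmative. Apart from the codimension two case, they include the examples of \cite{BoZh2016} and the seven dimensional nilpotent Lie algebras treated by \cite{Vo2021}. The closest work is \cite{Iz2014}. There the shifts of the fundamental semi-invariant are added to those of the Casimir functions, and the enlarged family is shown to be complete exactly when the generic isotropy algebras on the singular hypersurface are direct sums of $\mathfrak{aff}(1)$ and an abelian algebra. This suggests that the answer depends on the space of coadjoint orbits contained in that hypersurface.

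\paragraph{Reduction with advected parameters.}
A parameter that breaks the symmetry of a mechanical system can be regarded as a momentum for a semidirect product (\cite{MaRaWe1984}, \cite{HoMaRa1998}). \cite{GBYo2014} extended this point of view to systems whose \emph{constraints} depend on the parameter. In their theory the whole family of constraints becomes one invariant, momentum dependent constraint on an enlarged phase space, which is then reduced by stages.

Our description of the orbits in a singular hypersurface resembles this construction. Our parameter is a matrix $X$. When $X$ loses rank, the body variables obey a linear constraint that depends on $\ker X$. We impose all these constraints at once, on a phase space that has $\ker X$ among its variables, and reduce by stages. The resulting Dirac structure is integrable, so that the reduction can be carried out in the language of \cite{MaWe1974}.

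\paragraph{Goal of the paper.}
We show that the generalized argument shift conjecture is false, over $\CC$ and over $\mathbb{R}$. The counterexample is a Lie algebra $\fg$ of dimension $30$ and index $2$, and the conjecture fails for \emph{every} regular $a\in\fg^*$. We prove a stronger statement that involves one bracket at a time: polynomials that commute with each other and with the shifts have at most $13$ independent members (Theorem \ref{main}).

The obstruction is global. Polynomials that commute with the shifts turn out to give regular functions on $M\times M\times M$, where $M$ is an eight dimensional symplectic variety fibered over the projective plane. This variety contains a hypersurface that is covered by projective lines and on which no nonzero regular function vanishes. These two properties exclude a complete commuting family.

Several ingredients are borrowed. The vector bundle underlying $M$ belongs to the class associated with nets of quadrics; see \cite{Ba1977} and \cite{Ot2007}. Divisors swept out by rational curves were studied in cotangent bundles by \cite{HwRa2004}, and their classes were used by \cite{HoLiSh2022} to rule out symmetric tensors. Section \ref{sec_functions} adapts that method to $M$. The description of a Poisson pencil by one reduced space for each eigenvalue is in the spirit of \cite{GeZa1994}, and the division of a bracket by a central element goes back to \cite{Ha1988}. Everything that we need from these constructions is proved below.

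\paragraph{Outline of the paper.}
Section \ref{sec_pencils} recalls the two brackets and the shifts. In Section \ref{sec_algebra} we define the Lie algebra and compute its body variables and Casimir functions. In Section \ref{sec_reduction} we construct $M$ and express both brackets in terms of three copies of it. Section \ref{sec_functions} bounds the number of commuting regular functions on powers of $M$, and Section \ref{sec_main} deduces the main theorem. Section \ref{sec_examples} gives further counterexamples, together with two positive examples that show the limits of the obstruction.

\section{Lie-Poisson pencils}\label{sec_pencils}

This section fixes the terminology. We work over $\CC$, and regular functions on varieties are understood in the sense of algebraic geometry. Rational functions are algebraically independent exactly when their differentials are linearly independent at a general point, and we then simply call them independent.

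\paragraph{The two brackets.}
Let $\fg$ be a finite dimensional Lie algebra. For $y\in\fg^*$, put $P_y(\xi,\xi')=\langle y,[\xi,\xi']\rangle$. The {\bfi index} of $\fg$ is the minimal dimension of $\ker P_y$, and $y$ is {\bfi regular} if it attains this minimum. The Lie-Poisson bracket and the bracket {\bfi frozen} at $a\in\fg^*$ are
\[
\{F,G\}(y)=P_y(dF(y),dG(y)),\qquad \{F,G\}_a(y)=P_a(dF(y),dG(y)).
\]
A family of functions is in {\bfi bi-involution} if it is in involution for both.

\paragraph{Shifts of the argument.}
If $K$ is a polynomial Casimir function, then $dK(y)\in\ker P_y$ for all $y$. The {\bfi shifts} of $K$ are the coefficients of $K(y-\lambda a)$ as a polynomial in $\lambda$. The following fact is standard; see \cite{BoZh2016}.

\begin{lemma}\label{lem_shifts}
The members of a complete family of polynomials in bi-involution commute with all shifts, for both brackets.
\end{lemma}

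\begin{proof}
At a general point $y$, the differentials of the family span a subspace $L\subset\fg$ of dimension $\frac12(\dim\fg+\operatorname{ind}\fg)$, isotropic for every $P_{y-\lambda a}$. For all but finitely many $\lambda$ the element $y-\lambda a$ is regular. Then $L$ is maximal isotropic, so it contains $\ker P_{y-\lambda a}$ and hence $dK(y-\lambda a)$. Therefore $L$ contains the differential at $y$ of every shift, and the claim follows from the isotropy of $L$.
\end{proof}

\section{A semidirect product with a matrix parameter}\label{sec_algebra}

In this section we construct the counterexample. We then trivialize its Lie-Poisson bracket over the invertible values of the parameter.

\subsection{The Lie algebra}

\paragraph{A net of quadrics.}
Let $U=\CC^3$, with basis $e_1,e_2,e_3$. For $u,v\in U$ we write $u\wedge v=\det(u,v,\cdot\,)\in U^*$. Let $R=R_1\oplus R_2$, where $R_1=R_2=\CC^2$. Define a symmetric bilinear map $A:R\times R\to U$ by $A(R_1,R_2)=0$ and
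\[
A(r,r')=r_1r_1'\,e_1+t\,(r_1r_2'+r_2r_1')\,e_2+r_2r_2'\,e_3\qquad\text{for } r,r'\in R_t,\quad t=1,2 .
\]
For $n\in U^*$, the symmetric form $A_n=n\circ A$, also viewed as a map $R\to R^*$, is block diagonal. Its blocks and their determinants are
\begin{equation}\label{conics}
A^{(t)}_n=\begin{pmatrix} n_1&tn_2\\ tn_2&n_3\end{pmatrix},\qquad j_t(n)=n_1n_3-t^2n_2^2 .
\end{equation}
The equations $j_1=0$ and $j_2=0$ define two distinct smooth conics in $\PP(U^*)$. The block $A^{(t)}_n$ has rank one along the conic $j_t=0$.

On the twelve dimensional space $W=U\otimes R$, consider the skew forms
\[
\Omega_X(u\otimes r,v\otimes r')=\det\big(u,v,XA(r,r')\big),\quad X\in\operatorname{End}U,\qquad\text{and}\qquad \omega=\Omega_I .
\]
The form $\omega$ is nondegenerate. Indeed, the two summands $U\otimes R_t$ are orthogonal. If $f_1,f_2$ is the standard basis of $R_t$ and $w_{ij}=e_i\otimes f_j$, then up to skew symmetry the only nonzero pairings on $U\otimes R_t$ are
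\[
\omega(w_{21},w_{31})=\omega(w_{12},w_{22})=1,\qquad \omega(w_{31},w_{12})=\omega(w_{32},w_{11})=t,
\]
so that the Pfaffian is $\pm t$.

\paragraph{The semidirect product.}
Let $V=U^*\otimes U$. Let $\fn=W\oplus V$ be the two-step nilpotent Lie algebra in which $V$ is central and
\[
[u\otimes r,v\otimes r']=(u\wedge v)\otimes A(r,r').
\]
The algebra $\fsl(U)$ acts on $\fn$ by derivations, through the \emph{first} tensor factors of $W$ and $V$ only. More generally, an endomorphism of $U$ will always act on $W$ through the first factor.

Let $\CC^*$ act on $U$ by $\operatorname{diag}(z^2,1,z^{-2})$ and on each $R_t$ by $\operatorname{diag}(z,z^{-1})$. This action preserves $\det$, and $A$ is equivariant. Acting on \emph{all} tensor factors, and on $\fsl(U)$ by conjugation, we get automorphisms of $\fsl(U)\,\circledS\,\fn$. We denote their infinitesimal generator by $\tau$, and we put $T=\operatorname{diag}(2,0,-2)\in\fsl(U)$.

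\begin{definition}\label{def_g}
We set
\[
\fs=\fsl(U)\,\circledS\,\fn,\qquad \fg=\CC\tau\,\circledS\,\fs .
\]
Thus $\dim\fs=8+12+9=29$ and $\dim\fg=30$.
\end{definition}

\paragraph{The Lie-Poisson bracket.}
We identify $V^*$ with $\operatorname{End}U$ by $\langle X,\alpha\otimes u\rangle=\alpha(Xu)$. Points of $\fs^*$ are triples $(\mu,\eta,X)\in\fsl(U)^*\times W^*\times\operatorname{End}U$, and $X$ is the advected parameter. Points of $\fg^*$ have one more coordinate $\theta$, the value on $\tau$. For $\xi,\xi'\in\fsl(U)$ and $w,w'\in W$ we have
\begin{equation}\label{LP}
\begin{gathered}
\{\mu(\xi),\mu(\xi')\}=\mu([\xi,\xi']),\qquad \{\mu(\xi),\eta(w)\}=\eta(\xi w),\qquad \{\mu(\xi),X\}=-\xi X,\\
\{\eta(w),\eta(w')\}=\Omega_X(w,w'),\\
\{\theta,\mu(\xi)\}=\mu([T,\xi]),\qquad \{\theta,\eta(w)\}=\eta(\tau w),\qquad \{\theta,X\}=XT-TX .
\end{gathered}
\end{equation}
The entries of $X$ commute with each other and with $\eta$. In particular,
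\[
\delta=\det X
\]
is a Casimir function of both $\fs$ and $\fg$.

\paragraph{Normal form.}
Let $a_0$ be the point with $\mu=0$, $\eta=0$, $X=I$, and with $\theta=0$ when it is viewed in $\fg^*$. Every point of $\fg^*$ with $\delta\neq0$ is conjugate under the coadjoint action to a point
\begin{equation}\label{normal_form}
(\theta,\mu,\eta,X)=(\theta_0,0,0,cI),\qquad c\neq0 .
\end{equation}
Indeed, $SL(U)$ brings $X$ to the form $cI$. The flows of the functions $\eta(w)$ then remove $\eta$, because $\omega$ is nondegenerate. Finally, the flows of the entries of $X$ remove $\mu$.

At the point \eqref{normal_form} we have $P_y=cP_{a_0}$. The form $P_{a_0}$ pairs $\fsl(U)$ nondegenerately with the traceless part of $V$, equals $\omega$ on $W$, and has $\tau$ in its kernel. Its rank is $16+12=28$. Hence $\operatorname{ind}\fs=1$ and $\operatorname{ind}\fg=2$. A complete family has $15$ independent members for $\fs$ and $16$ for $\fg$.

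\subsection{Body variables and Casimir functions}

\paragraph{Trivialization.}
Let $X^\sharp$ be the adjugate of $X$, so that $XX^\sharp=X^\sharp X=\delta I$. The identity $\det(v,Xu,Xu')=\det(X^\sharp v,u,u')$ gives
\begin{equation}\label{adj}
\Omega_X(w,Xw')=\omega(X^\sharp w,w').
\end{equation}
We use the parameter to carry $\mu$ and $\eta$ back to the reference frame, and we clear denominators. This defines the polynomial {\bfi body variables}
\[
J(B)=\mu(XBX^\sharp),\quad B\in\fsl(U),\qquad\qquad \zeta(w)=\eta(Xw),\quad w\in W .
\]

\begin{lemma}\label{lem_body}
The body variables commute with $\mu$, and
\begin{equation}\label{body}
\begin{gathered}
\{J(B),X\}=-\delta\,XB,\qquad \{\zeta(w),X\}=0,\qquad \{J(B),\zeta(w)\}=0,\\
\{J(B),J(B')\}=-\delta\,J([B,B']),\qquad \{\zeta(w),\zeta(w')\}=\delta\,\omega(w,w').
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{LP} and $\{\mu(\xi),X^\sharp\}=X^\sharp\xi$. By \eqref{LP} we also have $\{J(B),X\}=-(XBX^\sharp)X$ and $\{\zeta,X\}=0$. Since $J$ is a function of $\mu$ and $X$, it commutes with $\zeta$. The derivation $\{J(B),\cdot\}$ kills $\mu$ and sends $X$ to $-\delta XB$, hence $X^\sharp$ to $\delta BX^\sharp$. This gives the fourth formula. The last one is \eqref{adj}.
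\end{proof}

Thus the bracket of two functions of $(J,\zeta)$ is $\delta$ times their bracket $\{\cdot,\cdot\}_0$ on $\fsl(U)^*\times W^*$, where
\[
\{J(B),J(B')\}_0=-J([B,B']),\qquad \{\zeta(w),\zeta(w')\}_0=\omega(w,w'),\qquad \{J,\zeta\}_0=0 .
\]

\paragraph{The second Casimir function.}
Since $\tau$ preserves $\omega$, there is a quadratic form $q$ on $W^*$ with $\{q,\zeta(w)\}_0=\zeta(\tau w)$. Put
\begin{equation}\label{casimir}
K=\delta\,\big(\theta-\mu(T)\big)-\big(q(\zeta)-J(T)\big).
\end{equation}
By \eqref{LP}, the bracket with $\theta-\mu(T)$ sends $\mu$, $X$, $\zeta(w)$ to $0$, $XT$, $\zeta(\tau w)$, respectively. By \eqref{body}, the bracket with $q(\zeta)-J(T)$ sends them to $\delta$ times the same expressions. Since $(\mu,\zeta,X)$ are coordinates on $\fs^*$ where $\delta\ne0$, the polynomial $K$ commutes with all functions on $\fs^*$. Solving \eqref{casimir} for $\theta$, we see that $K$ commutes with $\theta$ as well. So $K$ is a Casimir function of $\fg$.

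For $a\in\fg^*$, we denote by $\mathcal F_a$ the algebra generated by the shifts of $\delta$ and $K$. The coefficient of $\lambda^3$ in $K(y-\lambda a_0)$ is $-\theta$, so that
\begin{equation}\label{theta_shift}
\theta\in\mathcal F_{a_0}.
\end{equation}

\section{Reduction at singular values of the parameter}\label{sec_reduction}

When $X$ has rank two, the body variable $\zeta$ vanishes on $\ker X\otimes R$. In this section we reduce by this parameter dependent constraint. We then use the reduced space to describe the two brackets at a general point of $\fs^*$.

\subsection{Parameter dependent constraints and reduction by stages}

\paragraph{The constraints.}
Consider the symplectic manifold $T^*(U\setminus0)\times W^*$, with points $(x,p,\zeta)$ and brackets
\[
\{p(u),x\}=u,\qquad \{\zeta(w),\zeta(w')\}=\omega(w,w'),
\]
the remaining ones being zero. The formula $J(B)=p(Bx)$ defines a Poisson map from this manifold to $(\fsl(U)^*\times W^*,\{\cdot,\cdot\}_0)$. For $u\in U$, write $\zeta_u=\zeta(u\otimes\cdot\,)\in R^*$. The constraint set is
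\[
Z=\{(x,p,\zeta)\mid x\neq0,\ p(x)=0,\ \zeta_x=0\}.
\]
It is a vector bundle of rank $10$ over $U\setminus0$, so it is smooth and irreducible of dimension $13$.

The constraints satisfy $\{\zeta_x(r),\zeta_x(r')\}=0$ and $\{p(x),\zeta_x(r)\}=\zeta_x(r)$. They are the momentum map of an action of $\CC^*\,\circledS\,R$. An element $c\in\CC^*$ acts by $(x,p,\zeta)\mapsto(cx,c^{-1}p,\zeta)$. An element $r\in R$ fixes $x$ and acts by
\begin{equation}\label{gauge}
\zeta_u\mapsto\zeta_u+A_{x\wedge u}\,r,\qquad p(u)\mapsto p(u)-\zeta_u(r)-\tfrac12A_{x\wedge u}(r,r).
\end{equation}

\paragraph{Reduction by stages.}
The subspace $x\otimes R$ is isotropic for $\omega$, so the spaces
\[
E_x=(x\otimes R)^\perp/(x\otimes R)
\]
form a vector bundle $E$ of rank $4$ on $\PP(U)$. The group $R$ translates $\zeta$ freely by the forms $\omega(x\otimes r,\cdot\,)$, and these make up the annihilator of $(x\otimes R)^\perp$. The class of $\zeta$ modulo $R$ is therefore the element of $E_x^*$ that it induces.

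The first stage quotient $Z/R$ is thus a bundle of affine planes, with fiber coordinate $p$, over the pull-back of $E^*$ to $U\setminus0$. It is trivialized over Zariski open sets by choosing a complement to the translations. In the second stage, $\CC^*$ replaces $U\setminus0$ by $\PP(U)$. We obtain a smooth irreducible variety
\[
M=Z/(\CC^*\,\circledS\,R)
\]
of dimension $8$, which is a Zariski locally trivial bundle over $\PP(U)$ with fiber $\CC^6$.

The action is free, so by symplectic reduction (\cite{MaWe1974}) $M$ has a symplectic form whose pull-back to $Z$ is the restriction of the ambient one. The bracket $\{\cdot,\cdot\}_M$ is computed by pulling functions back to $Z$ and extending them arbitrarily.

The function
\[
h=q(\zeta)-p(Tx)
\]
generates, up to sign, the natural action on $(x,p,\zeta)$ of the torus with generator $\tau$. This action preserves $Z$. Hence $h$ descends to $M$, where it generates a torus action covering the action of $\operatorname{diag}(z^2,1,z^{-2})$ on $\PP(U)$.

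\subsection{The singular coadjoint orbits}

Let $\Sigma\subset\fs^*$ be the set on which $X$ has rank two. It is a smooth invariant hypersurface. On $\Sigma$ we can write $X^\sharp=x\otimes\varphi$, with $x\in U$ and $\varphi\in U^*$ nonzero, $Xx=0$ and $\varphi X=0$. The pair $(x,\varphi)$ is unique up to $(cx,c^{-1}\varphi)$. The endomorphism $Xu\otimes\varphi$ is traceless, and we put
\begin{equation}\label{def_p}
p(u)=\mu(Xu\otimes\varphi).
\end{equation}
Then $p(x)=0$, $\zeta_x=0$ and $J(B)=p(Bx)$. The class of $(x,p,\zeta)$ defines a morphism
\[
\pi:\Sigma\to M .
\]

\begin{lemma}\label{lem_invariant}
The map $\pi$ is constant on the coadjoint orbits of $\fs$.
\end{lemma}

\begin{proof}
The group $SL(U)$ preserves $\ker X$, $J$ and $\zeta$, and these determine $\pi$. The flows generated by $\fn$ fix $X$, so we may keep $x$ and $\varphi$ fixed along them. The entries of $X$ commute with $\zeta$, and $\{X,p(u)\}=(Xu\otimes\varphi)X=0$. For $w=v\otimes r$, formulas \eqref{LP} and \eqref{adj} give
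\[
\{\eta(w),\zeta_u\}=\varphi(v)\,A_{x\wedge u}\,r,\qquad \{\eta(w),p(u)\}=-\varphi(v)\,\zeta_u(r).
\]
This is the infinitesimal form of \eqref{gauge} for the element $\varphi(v)r\in R$.
\end{proof}

\subsection{Reduction of the pencil}

A general line in the direction $a_0$ meets $\Sigma$ three times. Let $Y$ be the variety of pairs $(y,\lambda)$, where $y\in\fs^*$ and $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ lists the eigenvalues of $X$, assumed to be distinct. It is an unramified cover of a dense open subset of $\fs^*$, so both brackets lift to it. On $Y$ we define
\[
y_i=y-\lambda_ia_0\in\Sigma,\qquad m_i=\pi(y_i)\in M,\qquad d_i=\prod_{k\neq i}(\lambda_k-\lambda_i).
\]
The point $m_i$ lies over the eigenline $[x_i]=\ker(X-\lambda_i)$. Let $Q\subset\CC^3$ be the set of triples of distinct numbers. Let $\Delta\subset M^3$ be the irreducible hypersurface on which the three base points in $\PP(U)$ are collinear.

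\begin{proposition}\label{prop_pencil}
The map
\[
\Psi:Y\to Q\times(M^3\setminus\Delta),\qquad \Psi(y,\lambda)=(\lambda,m_1,m_2,m_3),
\]
has the following properties.
\begin{itemize}
\item[\bf(i)] It is a surjective submersion with a regular section. Its fibers are affine planes, whose tangent spaces are spanned by the vector fields $\{\lambda_i,\cdot\}_{a_0}$.
\item[\bf(ii)] Let $\{\cdot,\cdot\}_i$ be the bracket of the $i$-th factor of $M^3$. For local holomorphic functions $f,f'$ on the target,
\begin{equation}\label{split}
\begin{aligned}
\{f\circ\Psi,f'\circ\Psi\}_{a_0}&=\sum_{i=1}^3 d_i\,\{f,f'\}_i\circ\Psi,\\
\{f\circ\Psi,f'\circ\Psi\}&=\sum_{i=1}^3\lambda_id_i\,\{f,f'\}_i\circ\Psi .
\end{aligned}
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
{\bf(i)} We reconstruct $y$ from a point of the target. The eigenvalues and the three independent eigenlines determine $X$.

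The image of $m_i$ in $E_{x_i}^*$ prescribes the restriction of $\eta$ to the four dimensional space
\[
W_i=(X-\lambda_i)(x_i\otimes R)^\perp\cong E_{x_i}.
\]
By \eqref{adj} applied to $X-\lambda_i$, the space $W_i$ lies in the kernel of $\Omega_X-\lambda_i\omega$. So the $W_i$ lie in distinct eigenspaces of $\omega^{-1}\Omega_X$, and $W=W_1\oplus W_2\oplus W_3$. Hence there is exactly one $\eta$ with the prescribed restrictions.

Once $X$, $\eta$ and the vectors $x_i$ are fixed, $m_i$ prescribes the covector $p_i$. By \eqref{def_p}, this prescribes the values of $\mu$ on the six off-diagonal elementary matrices in the basis $x_1,x_2,x_3$. The values of $\mu$ on traceless diagonal matrices remain free. All these steps are regular in the data, and setting the free values equal to zero gives a regular section.

Finally, $\{\lambda_i,\cdot\}_{a_0}$ kills $X$ and $\eta$, and it sends $\mu(\xi)$ to the $i$-th diagonal entry of $\xi$ in this basis. These vector fields span the free directions.

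{\bf(ii)} By the chain rule it suffices to treat the functions $\lambda_i$ and $f(m_i)$, with $f$ a local function on $M$. By continuity we may assume that the covectors \eqref{def_p} are nonzero at the three points $y_i$.

Where $p\neq0$, the map $(x,p,\zeta)\mapsto(J,\zeta)$ embeds $Z/\CC^*$ in $\fsl(U)^*\times W^*$. Hence the pull-back of $f$ extends locally to a function $\hat f(J,\zeta)$. Let $\phi$ be this function of the body variables, defined near $y_i$ in $\fs^*$. It equals $f\circ\pi$ on $\Sigma$, so $d\phi(y_i)\in\ker P_{y_i}$ by Lemma \ref{lem_invariant}. Also $d\delta(y_i)\in\ker P_{y_i}$, and the derivative of $\delta$ at $y_i$ along $a_0$ is $d_i$. Differentiating $\delta(y-\lambda_ia_0)=0$ and $f(m_i)=\phi(y-\lambda_ia_0)$, we find
\begin{equation}\label{differentials}
d\lambda_i=d_i^{-1}\,d\delta(y_i),\qquad d\big(f(m_i)\big)\in d\phi(y_i)+\CC\,d\delta(y_i).
\end{equation}
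These differentials lie in $\ker P_{y_i}$.

For $\xi\in\ker P_{y_i}$ we have $P_y(\xi,\cdot)=\lambda_iP_{a_0}(\xi,\cdot)$. It follows that functions attached to different indices commute for both brackets. It also follows that the second formula in \eqref{split} is a consequence of the first.

It remains to compute the frozen bracket for equal indices. By Lemma \ref{lem_body},
\[
\langle y',[d\phi(y'),d\phi'(y')]\rangle=\delta(y')\,\{\hat f,\hat f'\}_0
\]
for $y'$ near $y_i$. Differentiate this identity at $y_i$ along $a_0$. The terms containing second derivatives on the left vanish, because $d\phi(y_i)$ and $d\phi'(y_i)$ belong to $\ker P_{y_i}$. Since $\delta(y_i)=0$, we get
\[
P_{a_0}\big(d\phi(y_i),d\phi'(y_i)\big)=d_i\,\{\hat f,\hat f'\}_0=d_i\,\{f,f'\}_M(m_i).
\]
In the same way, $\{\phi,\delta\}=0$ gives $P_{a_0}(d\phi(y_i),d\delta(y_i))=0$. Together with \eqref{differentials}, these two equalities prove \eqref{split}.
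\end{proof}

\begin{lemma}\label{lem_regular}
An element of $\fs^*$ or $\fg^*$ is regular if and only if $\delta\neq0$ at that element.
\end{lemma}

\begin{proof}
The normal form \eqref{normal_form} shows that the rank is $28$ when $\delta\neq0$. Since $\Psi$ is a submersion, \eqref{differentials} provides nine independent elements of $\ker P_{y_1}\subset\fs$. The points $y_1$ are dense in the hypersurface $\delta=0$. So on this hypersurface the rank is at most $20$ for $\fs$, and therefore at most $22$ for $\fg$.
\end{proof}

\section{Regular functions on the reduced space}\label{sec_functions}

This section concerns only the symplectic variety $M$. We exhibit a family of projective lines in $M$, find the equation of the hypersurface that they cover, and deduce a bound on commuting regular functions.

\subsection{A hypersurface covered by lines}

Call a plane $\Lambda=\ker n\subset U$ {\bfi ordinary} if $j_1(n)j_2(n)\neq0$. Let $\Lambda$ be ordinary and let $\zeta$ vanish on $\Lambda\otimes R$. Then the points
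\begin{equation}\label{line}
(x,0,\zeta),\qquad x\in\Lambda\setminus0,
\end{equation}
belong to $Z$. Their image in $M$ is a curve that maps isomorphically onto the projective line $\PP(\Lambda)$. We call it a {\bfi standard line}.

Let $\cC\subset M$ be the closure of the union of the standard lines, and let $\widetilde\cC$ be its preimage in $Z$. Then $\widetilde\cC$ is the closure of the set of $R$-translates of the points \eqref{line}. These are parametrized by the quadruples $(\Lambda,x,\zeta,r)$, which form an irreducible variety of dimension $2+2+4+4$. Hence $\widetilde\cC$ is irreducible, of dimension at most $12$.

\paragraph{An invariant binary quintic.}
Fix $(x,p,\zeta)\in Z$. For $u\in U$ put $n=x\wedge u$. Where $A_n$ is invertible, the expression
\[
\psi(u)=p(u)+\tfrac12A_n^{-1}(\zeta_u,\zeta_u)
\]
is invariant under \eqref{gauge}. Multiplying by $\det A_n$ we obtain
\begin{equation}\label{quintic}
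\Phi(u)=j_1j_2\,p(u)+j_2\,q_1+j_1\,q_2,\qquad q_t=\tfrac12\big(A^{(t)}_n\big)^\sharp\big(\zeta_u|_{R_t},\zeta_u|_{R_t}\big),
\end{equation}
where $j_t=j_t(n)$. Each of $n$, $p(u)$ and $\zeta_u$ is linear in $u$ and vanishes for $u=x$. Thus $\Phi$ is a binary quintic on $U/\CC x$.

Let $D(x,p,\zeta)$ be the discriminant of $\Phi$ in a basis $u_1,u_2$ of $U/\CC x$ with $\det(x,u_1,u_2)=1$. It does not depend on the choice of such a basis, so $D$ is a regular function on $Z$.

\begin{lemma}\label{lem_degree}
The function $D$ is $R$-invariant, and $D(cx,c^{-1}p,\zeta)=c^4D(x,p,\zeta)$.
\end{lemma}

\begin{proof}
The quintic $\Phi$ is $R$-invariant. Under $(x,p)\mapsto(cx,c^{-1}p)$, every term of \eqref{quintic} is multiplied by $c^3$, and the basis has to be changed by a matrix of determinant $c^{-1}$. The discriminant of a binary quintic has degree $8$ in the coefficients. Under a change of basis it is multiplied by the $20$th power of the determinant. The total factor is $c^{24}c^{-20}=c^4$.
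\end{proof}

\begin{lemma}\label{lem_zero}
The zero set of $D$ is $\widetilde\cC$. In particular, $\cC$ is an irreducible hypersurface in $M$.
\end{lemma}

\begin{proof}
We have $D=0$ exactly when $\Phi$ vanishes to order at least two at some point $[u]\in\PP(U/\CC x)$.

Suppose first that the plane spanned by $x$ and $u$ is ordinary. Using \eqref{gauge}, we may arrange that $\zeta_u=0$. Then $\psi(u+\varepsilon u')=p(u+\varepsilon u')+O(\varepsilon^2)$, so $[u]$ is a multiple zero if and only if $p=0$. The points of $Z$ that have a multiple zero of this kind are therefore exactly the $R$-translates of the points \eqref{line}.

We claim that the points having a multiple zero at which $j_1j_2=0$ form a set of dimension at most $11$. It suffices to bound the dimension of the corresponding set of data $(x,[u],p,\zeta)$. The pairs $(x,[u])$ form a variety of dimension $4$. Over each pair, $(p,\zeta)$ ranges over a vector space of dimension $10$, on which $p(u)$ and the four components of $\zeta_u$ are independent linear forms. We denote by a prime the derivative along $\PP(U/\CC x)$ at $[u]$.

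Two facts follow from \eqref{conics}. If $j_t=0$, then $q_t$ is a nonzero quadratic form in $\zeta_u|_{R_t}$. If $j_t=j_t'=0$, then the line $x^\perp\subset\PP(U^*)$ is tangent to the conic at $[n]$, so $[n]$ determines $[x]$. Up to exchanging the indices $1$ and $2$, there are four cases.
\begin{itemize}
\item $j_1=0$, $j_1'\neq0$, $j_2\neq0$. These pairs form a set of dimension $3$. The equation $\Phi=j_2q_1=0$ is a nontrivial condition on $\zeta$. The equation $\Phi'=0$ then determines $p(u)$, whose coefficient is $j_1'j_2$. The dimension is at most $3+8$.
\item $j_1=j_1'=0$, $j_2\neq0$. These pairs form a set of dimension $2$, and $q_1=0$ is a nontrivial condition. The dimension is at most $2+9$.
\item $j_1=j_2=0$ and $(j_1',j_2')\neq(0,0)$. There are finitely many such $[n]$, so these pairs form a set of dimension $2$. The condition $\Phi'=j_2'q_1+j_1'q_2=0$ is nontrivial, since $q_1$ and $q_2$ involve different variables. The dimension is at most $2+9$.
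\item $j_1=j_2=j_1'=j_2'=0$. There are finitely many such $[n]$ and $[x]$. The dimension is at most $1+10$.
\end{itemize}
This proves the claim.

The zero set of $D$ is thus the union of $\widetilde\cC$ and a set of dimension at most $11$. In particular $D$ is not identically zero, so every component of its zero set has dimension $12$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop_vanishing}
A regular function on $M$ that vanishes on $\cC$ is identically zero.
\end{proposition}

\begin{proof}
Suppose that $f\neq0$ is such a function, and view it as an invariant function on $Z$. Let $k\geq1$ and $l\geq1$ be the orders of vanishing of $f$ and $D$ along $\widetilde\cC$. By Lemma \ref{lem_zero} and the smoothness of $Z$, the quotient $g=f^l/D^k$ is regular on $Z$ and does not vanish identically on $\widetilde\cC$.

By Lemma \ref{lem_degree}, $g$ is $R$-invariant and homogeneous of degree $-4k$. Its restriction to the points \eqref{line} is a regular function on $\Lambda\setminus0$. Such a function extends to a polynomial on the plane $\Lambda$. Since it is homogeneous of negative degree, it is zero. By $R$-invariance, $g$ vanishes on $\widetilde\cC$, which is a contradiction.
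\end{proof}

\subsection{A bound on commuting functions}

\begin{lemma}\label{lem_characteristic}
At a general point of $\cC$, the Hamiltonian vector of a conormal covector to $\cC$ is tangent to a standard line through that point.
\end{lemma}

\begin{proof}
The variety of triples $(\Lambda,x,\zeta)$ in \eqref{line} maps dominantly to $\cC$, hence submersively at a general point. Since $p=0$, the pull-back of the symplectic form of $M$ involves only $d\zeta$. The vectors that move $x$ inside $\Lambda$, with $\Lambda$ and $\zeta$ fixed, lie in its kernel. So the tangent to the standard line is symplectically orthogonal to the hyperplane $T\cC$, and it spans the orthogonal of that hyperplane.
\end{proof}

\begin{theorem}\label{thm_bound}
Endow $M^k$ with a bracket $\sum_{i=1}^k\kappa_i\{\cdot,\cdot\}_i$, where the $\kappa_i$ are nonzero constants. If $f_1,\dots,f_N$ are independent regular functions in involution on $M^k$, then $N\leq3k$.
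\end{theorem}

\begin{proof}
Applying Proposition \ref{prop_vanishing} to one factor at a time, we see that no nonzero regular function on $M^k$ vanishes on $\cC^k$. This applies to polynomials in $f_1,\dots,f_N$, so the restrictions of the $f_j$ to $\cC^k$ are independent.

At a general point of $\cC^k$, let $\nu_i$ be a nonzero conormal covector to $\cC$ in the $i$-th factor. The $df_j$ are linearly independent on the tangent space to $\cC^k$. Hence the $N+k$ covectors
\[
df_1,\dots,df_N,\ \nu_1,\dots,\nu_k
\]
are linearly independent.

They are pairwise orthogonal for the Poisson tensor. For the $df_j$ this is the hypothesis, and the $\nu_i$ belong to different factors. Finally, a regular function is constant on every projective line, so Lemma \ref{lem_characteristic} shows that $df_j$ annihilates the Hamiltonian vector of $\nu_i$. The Poisson tensor is nondegenerate and $\dim M^k=8k$, so $N+k\leq4k$.
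\end{proof}

\begin{remark}[\textbf{On the choice of two conics}]
With a single summand $R_1$, the form $\Phi$ would be a cubic, and the computation of Lemma \ref{lem_degree} would give the degree $4-6=-2$. The second summand makes the degree positive, which is what Proposition \ref{prop_vanishing} requires.
\end{remark}

\section{Failure of the generalized argument shift conjecture}\label{sec_main}

We now return to $\fg$. The map $\Psi$ misses the hypersurface $\Delta$, so Theorem \ref{thm_bound} does not apply at once. We first show that the shifts of $K$ forbid poles along $\Delta$. This is the reason for including $\tau$ in the Lie algebra.

\begin{lemma}\label{lem_extension}
Let $F$ be a polynomial on $\fg^*$ that commutes with $\mathcal F_{a_0}$ for one of the brackets $\{\cdot,\cdot\}$ and $\{\cdot,\cdot\}_{a_0}$. Then
\[
F=\widetilde F(\theta,\lambda,m_1,m_2,m_3)
\]
for a function $\widetilde F$ that is regular on all of $\CC\times Q\times M^3$.
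\end{lemma}

\begin{proof}
We work on $\CC\times Y$, with $\theta$ as the first coordinate. By \eqref{casimir},
\[
h(m_i)=-K(y-\lambda_ia_0).
\]
So $\lambda_i$ and $h(m_i)$ are locally functions of the shifts, and $F$ commutes with them for the given bracket. Their differentials are linear combinations of $d\delta$ and $dK$ at $y-\lambda_ia_0$, so they lie in $\ker P_{y-\lambda_ia_0}\subset\fg$. Their Lie-Poisson vector fields are therefore $\lambda_i$ times their frozen vector fields. In both cases we conclude that
\[
\{\lambda_i,F\}_{a_0}=0,\qquad \{h(m_i),F\}_{a_0}=0 .
\]

The frozen bracket of $\fg$ is that of $\fs$, with $\theta$ as a parameter. By Proposition \ref{prop_pencil}(i), the first equations show that $F$ descends to a regular function $\widetilde F$ on $\CC\times Q\times(M^3\setminus\Delta)$. By \eqref{split}, the second equations give $\{h,\widetilde F\}_i=0$. Hence $\widetilde F$, as a rational function on $\CC\times Q\times M^3$, is invariant under the torus acting on any single factor $M$.

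The polar divisor of $\widetilde F$ is then invariant as well. Its support is either empty or the irreducible hypersurface $\CC\times Q\times\Delta$. The latter is not invariant: moving one of three general collinear points by $\operatorname{diag}(z^2,1,z^{-2})$ destroys collinearity. So $\widetilde F$ has no poles, and it is regular because the variety is smooth.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{main}
Let $\fg$ be the Lie algebra of Definition \ref{def_g}, for which $\frac12(\dim\fg+\operatorname{ind}\fg)=16$. For every regular element $a\in\fg^*$ the following hold.
\begin{itemize}
\item[\bf(i)] A family of polynomials that commute with each other and with $\mathcal F_a$ for the Lie-Poisson bracket has at most $13$ independent members.
\item[\bf(ii)] The same bound holds for the frozen bracket $\{\cdot,\cdot\}_a$.
\item[\bf(iii)] There is no complete family of polynomials on $\fg^*$ in bi-involution. In particular, the generalized argument shift conjecture is false.
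\end{itemize}
\end{theorem}

\begin{proof}
The statements are invariant under the coadjoint action. By Lemma \ref{lem_regular} we may therefore assume that $a$ has the form \eqref{normal_form}. Then $\{\cdot,\cdot\}_a=c\{\cdot,\cdot\}_{a_0}$, and
\[
\delta(y-\lambda a)=\delta(y-\lambda ca_0),\qquad K(y-\lambda a)=K(y-\lambda ca_0)-\lambda\theta_0\,\delta(y-\lambda ca_0).
\]
Thus $\mathcal F_a=\mathcal F_{a_0}$, and we may take $a=a_0$.

Let $F_1,\dots,F_N$ be independent polynomials as in (i) or (ii). By Lemma \ref{lem_extension} they define independent regular functions $\widetilde F_1,\dots,\widetilde F_N$ on $\CC\times Q\times M^3$.

In case (i) we have $\{\theta,F_j\}=0$ by \eqref{theta_shift}. Let $\{\cdot,\cdot\}_\fs$ denote the Lie-Poisson bracket of $\fs$, with $\theta$ as a parameter. For any $F$ and $G$,
\begin{equation}\label{g_and_s}
\{F,G\}=\{F,G\}_\fs+\frac{\partial F}{\partial\theta}\{\theta,G\}-\frac{\partial G}{\partial\theta}\{\theta,F\}.
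\end{equation}
So the $F_j$ are in involution for $\{\cdot,\cdot\}_\fs$. By \eqref{split}, the $\widetilde F_j$ are in involution for $\sum_i\lambda_id_i\{\cdot,\cdot\}_i$. In case (ii), \eqref{split} shows directly that they are in involution for $\sum_id_i\{\cdot,\cdot\}_i$.

Fix a general point $(\theta,\lambda)$ of the four dimensional variety $\CC\times Q$. The coefficients $d_i$ and $\lambda_id_i$ are then nonzero, and at least $N-4$ of the restrictions of the $\widetilde F_j$ to $M^3$ are independent. Theorem \ref{thm_bound} gives $N-4\leq9$. This proves (i) and (ii).

By Lemma \ref{lem_shifts}, a complete family in bi-involution would satisfy the hypothesis of (i) and would have $16$ independent members. This proves (iii).
\end{proof}

\begin{remark}[\textbf{Cautionary remark}]
By the theorem of \cite{Sa2004}, the algebra $\fg$ does have complete families of polynomials in involution for the Lie-Poisson bracket. Theorem \ref{main} shows that none of them commutes with the shifts in a regular direction. We do not claim that $30$ is the smallest possible dimension, and our argument does not decide the conjecture for solvable Lie algebras.
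\end{remark}

\section{Examples}\label{sec_examples}

\subsection{Real Lie algebras and higher dimensions}

The structure constants of $\fg$ in the standard bases are integers, so they also define a real Lie algebra. A regular element of its dual remains regular after complexification. A complete family of real polynomials in bi-involution remains complete and in bi-involution. Hence the conjecture fails for this real Lie algebra too, at every regular element.

Next consider the direct sum of $\fg$ with an abelian Lie algebra of dimension $k$. A complete family in bi-involution would have $16+k$ independent members. Fixing general values of the $k$ central coordinates would leave at least $16$ independent polynomials in bi-involution on $\fg^*$. There are thus real and complex counterexamples in every dimension from $30$ on.

\subsection{A complete family of rational functions}

We show that the obstruction disappears when poles are allowed. The bundle $E$ splits as $E_1\oplus E_2$, according to $R=R_1\oplus R_2$. Write $x^1,x^2,x^3$ for the coordinates of $x$. The affine chart $x^2\neq0$ of $\PP(U)$ is invariant under the torus generated by $\tau$. So each $E_t$ has a nonzero section $w_t$ over this chart that is an eigenvector of the torus.

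The functions $\ell_t=\zeta(w_t)$ are rational on $M$. They do not involve $p$, and $\omega(w_1,w_2)=0$. Hence they commute with each other and with the rational functions on $\PP(U)$. Since $x^1/x^2$ has weight $\pm2$, there are integers $k_t$ such that
\[
h,\qquad \frac{x^1x^3}{(x^2)^2},\qquad \Big(\frac{x^1}{x^2}\Big)^{k_1}\ell_1^2,\qquad \Big(\frac{x^1}{x^2}\Big)^{k_2}\ell_2^2
\]
are all invariant under the torus. These four functions are therefore in involution on $M$. They are independent, because only $h$ involves $p$, and $\ell_1,\ell_2$ are independent linear forms on a general fiber of $E^*$.

For a rational function $f$ on $M$, put
\begin{equation}\label{traces}
f^{[k]}=\sum_{i=1}^3\lambda_i^k\,f(m_i),\qquad k=0,1,2 .
\end{equation}
By symmetry these are rational functions on $\fs^*$. Apply \eqref{traces} to the four functions above, and add $\theta$, $\operatorname{tr}X$, $\operatorname{tr}X^2$ and $\operatorname{tr}X^3$. The resulting $16$ functions are independent, by Proposition \ref{prop_pencil}(i) and the Vandermonde determinant. They commute with $\theta$, because $\Psi$ is equivariant under the torus. By \eqref{split} and \eqref{g_and_s}, they are in bi-involution for $a_0$.

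Using \eqref{normal_form}, we conclude that \emph{for every regular $a\in\fg^*$ there is a complete family of rational functions in bi-involution}.

\subsection{The ideal of codimension one}

The conjecture holds for the ideal $\fs\subset\fg$. As before, it suffices to take $a=a_0$. The nine entries of $X$ are functions of $\lambda$ and of the base points of $m_1,m_2,m_3$. By Proposition \ref{prop_pencil}, these entries and the six functions $\ell_t^{[k]}$ are independent and in bi-involution.

Each $\ell_t^{[k]}$ is linear in $\eta$, with coefficients that are rational in $X$. Multiplying it by a suitable polynomial in $X$ makes it a polynomial and preserves bi-involution. This gives the $15$ polynomials required for $\fs$. Thus the property asserted by the conjecture can be lost when a single semisimple derivation is adjoined to a Lie algebra.

\end{document}
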